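\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}

\begin{document}

\title[Rainbow arborescences and Hamilton cycles]{Rainbow arborescences and Hamilton cycles in random digraphs without spare colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

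\begin{abstract}
Colour the edges of the random digraph process on $n$ vertices independently and uniformly from a set of $q$ colours. Bal, Bennett, Cooper, Frieze and Pra\l{}at found the hitting time for a rainbow arborescence when $q=n+50n\log\log n/\log n$. They asked what happens when $q=n-1$, and what is needed for a rainbow directed Hamilton path. We answer both questions. For every $q\ge n-1$, asymptotically almost surely, a rainbow arborescence appears as soon as $n-1$ colours are present and at most one vertex has in-degree zero. It can be chosen with the fewest leaves that the out-degrees allow, so it can be taken to be a Hamilton path once at most one vertex has out-degree zero. We also determine the hitting time for a rainbow Hamilton cycle for every $q\ge n$, in both the directed and the undirected process.
\end{abstract}

\maketitle

\section{Introduction and the main results}

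An edge-coloured graph is \textbf{rainbow} if no colour occurs on two of its edges. A randomly coloured random graph can fail to contain a rainbow spanning subgraph for two simple reasons: a vertex may have too few edges, or too few colours may have appeared. Frieze and McKay~\cite{FM} proved that for spanning trees in the random graph process a.a.s.\ nothing else goes wrong.\footnote{An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to $1$ as the number of vertices grows. Logarithms are natural, and inequalities are claimed only when the number of vertices is large.}

Less is known about Hamilton cycles. Without colours, the hitting time was found by Bollob\'as~\cite{Bol} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} for graphs, and by Frieze~\cite{Fr} for digraphs. The rainbow problem was studied by Cooper and Frieze~\cite{CF}. Frieze and Loh~\cite{FL} showed that $(1+o(1))n$ colours and $(\frac12+o(1))n\log n$ edges suffice. Ferber and Krivelevich~\cite{FK} sharpened the number of edges and Ferber~\cite{Fe} proved a directed version, in both cases with spare colours. With exactly $n$ colours, Bal and Frieze~\cite{BF} and Ferber~\cite{Fe} showed that a large constant times $n\log n$ edges suffice. The general theorems of Bell, Frieze and Marbach~\cite{BFM} and of Han and Yuan~\cite{HY} need no spare colours, but they also lose a constant factor in the number of edges. See~\cite{AHPT1} for a recent summary and~\cite{AHPT2} for pseudorandom host graphs.

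\bigskip

Let $V=[n]$, and list the $n(n-1)$ edges of the complete digraph on $V$ in a uniformly random order. The first $m$ of them form the digraph $\D(n,m)$, and the sequence of these digraphs is the \textbf{random digraph process}. The \textbf{random graph process} $\G(n,m)$ is obtained in the same way from $K_n$. In both processes the edges receive independent, uniformly random colours from a set of size $q=q(n)$.

A \textbf{source} is a vertex of in-degree zero and a \textbf{sink} is a vertex of out-degree zero. An \textbf{arborescence} is a spanning tree whose edges are directed away from a root, and its \textbf{leaves} are its sinks. Consider the events
\begin{align*}
\Cc_m&=\{\text{at least $n-1$ colours occur in $\D(n,m)$}\},\\
\Zz_m&=\{\text{$\D(n,m)$ has at most one source}\},\\
\Ss_m&=\{\text{$\D(n,m)$ has at most one sink}\},\\
\Rr_m&=\{\text{$\D(n,m)$ contains a rainbow arborescence}\},\\
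\Pp_m&=\{\text{$\D(n,m)$ contains a rainbow directed Hamilton path}\}.
\end{align*}
For any of these sequences $\Ee_m$, write $m_{\Ee}$ for the first $m$ at which it holds, with $m_{\Ee}=\infty$ if there is none. Clearly $m_{\Rr}\ge\max\{m_{\Zz},m_{\Cc}\}$. Also, if $\D(n,m)$ has $z_m$ sinks, then each of its arborescences has at least $\max\{1,z_m\}$ leaves.

Bal, Bennett, Cooper, Frieze and Pra\l{}at~\cite{BBCFP} proved that a.a.s.\ $m_{\Rr}=m_{\Zz}$ when $q=(1+50\log\log n/\log n)n$. With this many colours, $\Cc_m$ holds well before $\Zz_m$. They asked for the hitting time when $q=n-1$, and for the numbers of edges and colours needed for a rainbow directed Hamilton path. Our main result answers both questions and contains their theorem.

\begin{theorem}\label{thm:main}
Let $q=q(n)\ge n-1$. Then a.a.s.
\[
m_{\Rr}=\max\{m_{\Zz},m_{\Cc}\}\qquad\text{and}\qquad m_{\Pp}=\max\{m_{\Zz},m_{\Ss},m_{\Cc}\}.
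\]
More generally, a.a.s.\ for every $m\ge\max\{m_{\Zz},m_{\Cc}\}$ the digraph $\D(n,m)$ has a rainbow arborescence with exactly $\max\{1,z_m\}$ leaves.
\end{theorem}

The same proof gives the hitting times for rainbow Hamilton cycles.

\begin{theorem}\label{thm:cycle}
Let $q=q(n)\ge n$. Then the following hold a.a.s.
\begin{enumerate}
\item $\D(n,m)$ has a rainbow directed Hamilton cycle as soon as it has no source, no sink and at least $n$ colours.
\item $\G(n,m)$ has a rainbow Hamilton cycle as soon as it has minimum degree at least two and at least $n$ colours.
\end{enumerate}
\end{theorem}

Suppose that $q=n+O(1)$ and $m=\lfloor n(\log n+c)\rfloor$. By the method of moments, the numbers of sources, sinks and missing colours in $\D(n,m)$ converge to independent Poisson variables of mean $e^{-c}$. At this time $\G(n,m)$ a.a.s.\ has minimum degree at least two. Hence we obtain the limiting probabilities.

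\begin{corollary}
Let $m=\lfloor n(\log n+c)\rfloor$ with $c\in\mathbb R$ fixed. If $q=n-1$, then
\[
\Prob(\Rr_m)\to(1+e^{-c})e^{-2e^{-c}}\qquad\text{and}\qquad \Prob(\Pp_m)\to(1+e^{-c})^2e^{-3e^{-c}}.
\]
If $q=n$, then the probability of a rainbow Hamilton cycle tends to $e^{-3e^{-c}}$ in $\D(n,m)$ and to $e^{-e^{-c}}$ in $\G(n,m)$.
\end{corollary}

We use the following standard tail estimates without further comment.

\begin{lemma}[\textbf{Chernoff bounds}]
Let $X$ be a sum of independent indicator variables. For $0<\delta<1$ and $x>0$,
\[
\Prob\big(X<(1-\delta)\E X\big)\le e^{-\delta^2\E X/2}\qquad\text{and}\qquad \Prob(X\ge x)\le (e\,\E X/x)^x .
\]
\end{lemma}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cycle}}

\subsection{Overview}

A coloured directed edge consists of a tail, a head and a colour. Accordingly, let $A,B,C$ be three disjoint copies of $[N]$. We call them \textbf{classes} and call their members \textbf{points}. A \textbf{triple} consists of one point from each class. A \textbf{hypergraph} is a finite family of triples, called its edges; repetitions are allowed and count as different edges. A \textbf{perfect matching} $M$ is a set of $N$ disjoint edges. It defines a permutation $\sigma_M$ of $[N]$, where $\sigma_M(a)=b$ if $(a,b,c)\in M$ for some $c$. We call $M$ \textbf{cyclic} if $\sigma_M$ is an $N$-cycle. Thus a cyclic perfect matching is a rainbow directed Hamilton cycle.

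Let $\Hh(N,K)$ be the random hypergraph in which each of the $3N$ points chooses $K$ triples containing it. All choices are uniform and independent.

\begin{proposition}\label{prop:core}
Let $\kappa>0$ be fixed and let $K\ge\kappa\log N$. Then a.a.s.\ $\Hh(N,K)$ has a cyclic perfect matching.
\end{proposition}

We first show that there are many perfect matchings. The strategy is that of Johansson, Kahn and Vu~\cite{JKV}, as refined by Kahn~\cite{K1,K2} for Shamir's problem. One starts with a dense hypergraph, deletes random edges one at a time, and shows that no deletion destroys more than a small proportion of the perfect matchings. The entropy, resampling and switching steps below all have counterparts in Kahn's papers. That method has been adapted to loose Hamilton cycles by Frieze and P\'erez-Gim\'enez~\cite{FP} and by Le\'on and Liu~\cite{LL}, who obtained the hitting time. These results concern hypergraphs without prescribed classes, so we give a complete proof of what we need. It is shortened by giving every point a reserve of edges of very small weight, which removes the need to condition on the minimum degree.

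Next we relabel $B$ at random. This makes each $\sigma_M$ a uniform permutation, a familiar device for directed Hamilton cycles (see, for example,~\cite{FKS}). The usual next step is to merge its cycles using extra edges, but we have no spare colours for them. Instead, a second moment calculation shows that some matching is already cyclic.

Finally we turn to the process. We replace it by a Poisson model, using a version of McDiarmid's interpolation~\cite{McD} that keeps track of the hitting time; see~\cite{Fe,FK} for earlier uses of this interpolation in rainbow problems. We then cover the vertices and colours that have few edges by short paths and contract these paths, as is usual for vertices of low degree~\cite{Fr,LL}. Proposition~\ref{prop:core} applies to what remains.

\subsection{Proof of Proposition~\ref{prop:core}}

Let $H$ be a hypergraph whose edges have positive weights $\lambda_e$. For a set $S$ of edges put $\lambda(S)=\sum_{e\in S}\lambda_e$, and let $\lambda(a)$ be the total weight of the edges through a point $a$. The \textbf{codegree} of two distinct points is the total weight of the edges containing both. Put
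\[
\Phi(H)=\sum_M\prod_{e\in M}\lambda_e,
\]
where $M$ runs over the perfect matchings of $H$. If $\Phi(H)>0$, let $\mu$ be the probability distribution on perfect matchings that is proportional to $\prod_{e\in M}\lambda_e$. The \textbf{marginal} of $e$ is $\mu_e=\mu(\{M:e\in M\})$, so that $\sum_e\mu_e=N$. For a set $X$ of points, $H-X$ is obtained by deleting these points and all edges that meet them.

We begin with two deterministic lemmas. The first is a weighted form of an entropy bound of Luria~\cite{Lu}.

\begin{lemma}\label{lem:upper}
If $\lambda(H)\le Nd$ and all codegrees are at most $\gamma d$, then $\Phi(H)\le(de^{-2+6\sqrt\gamma})^N$.
\end{lemma}

\begin{proof}
We may assume that $\Phi(H)>0$. Let $M$ have law $\mu$, and let $M_a$ be its edge through $a\in A$. Then $\log\Phi(H)$ is the entropy of $M$ plus $\sum_a\E\log\lambda_{M_a}$. Give the points $a\in A$ independent uniform labels $u_a\in[0,1]$, and reveal the edges $M_a$ in decreasing order of label. Let $X_a$ be the total weight of the edges through $a$ that are disjoint from all edges revealed before $M_a$. Every probability vector $(x_e)$ on a set $S$ satisfies $\sum_e x_e\log(\lambda_e/x_e)\le\log\lambda(S)$. So the chain rule for entropy gives
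\[
\log\Phi(H)\le\sum_{a\in A}\E\log X_a .
\]
Fix $M$. Let $y_a$ be the total weight of the edges through $a$ that have two points in a common edge of $M$. The edges of $M$ contain $3N$ pairs of points, so $\sum_ay_a\le3\gamma dN$. Every other edge through $a$ meets two edges of $M$ besides $M_a$, and it contributes to $X_a$ only if both are revealed after $M_a$. Therefore $\E(X_a\mid M,u_a=u)\le u^2\lambda(a)+y_a$. Using the concavity of the logarithm twice, we get
\[
\log\Phi(H)\le\E\int_0^1\sum_{a\in A}\log\big(u^2\lambda(a)+y_a\big)\,du\le N\log d+N\int_0^1\log(u^2+3\gamma)\,du .
\]
The last integral is at most $-2+\int_0^\infty\log(1+3\gamma/u^2)\,du=-2+\pi\sqrt{3\gamma}$.
\end{proof}

When this bound is nearly attained, the marginals are nearly proportional to the weights.

\begin{lemma}\label{lem:flat}
Let $0<\eta\le1$. Suppose that $\lambda(H)\le(1+\eta)Nd$, that all codegrees are at most $\eta d$, and that $\Phi(H)\ge(de^{-2-\eta})^N$. Then
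\[
\sum_{e\in H}|\mu_e-\lambda_e/d|\le25\eta^{1/4}N .
\]
\end{lemma}

\begin{proof}
Let $S=\{e:\mu_e>\lambda_e/d\}$, let $x=\sum_{e\in S}\mu_e$, and let $b=\eta^{1/4}$. Obtain $H'$ from $H$ by multiplying the weights in $S$ by $1+b$. Apply Lemma~\ref{lem:upper} to $H'$, with $\gamma=2\eta$ and with $(1+\eta)d+b\lambda(S)/N$ in place of $d$. Together with Jensen's inequality this gives
\[
(1+b)^x\le\E_\mu(1+b)^{|M\cap S|}=\frac{\Phi(H')}{\Phi(H)}\le\exp\big(b\lambda(S)/d+11\sqrt\eta N\big).
\]
Since $\log(1+b)\ge b-b^2/2$ and $x\le N$, it follows that $x-\lambda(S)/d\le12bN$. The sum in the lemma equals $2(x-\lambda(S)/d)+\lambda(H)/d-N$, which is at most $24bN+\eta N$.
\end{proof}

\bigskip

Now we define the deletion process. Fix a constant $0<\alpha\le1$ and put
\[
k=\lceil\alpha\log N\rceil,\qquad\theta=\frac1{\log\log N},\qquad t_0=kN,\qquad t_1=N^4 .
\]
Let $G$ be a copy of $\Hh(N,k)$ in which every edge has weight $\theta$. Independently, let $r_1,\dots,r_{t_1}$ be independent uniformly random triples, each of weight $1$. For $t_0\le t\le t_1$ let
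\[
H_t=G\cup\{r_1,\dots,r_t\},\qquad d=d(t)=t/N .
\]
From now on $t$ lies in this range. Note that $d\ge k$ and $\lambda(H_t)\le(1+3\theta)Nd$. We also fix the constants
\[
\beta=\tfrac14e^{-18/\alpha},\qquad\delta=\beta^2/20,\qquad L=64/(\alpha\delta).
\]

The number of edges of $H_t$ through two given points is a sum of independent indicators with mean at most $4d/N$. It exceeds $\theta d$ with probability at most $(4e/(\theta N))^{\theta d}=N^{-\omega(1)}$. Hence a.a.s., for every $t$,
\begin{equation}\label{eq:codeg}
\text{all codegrees of $H_t$ are at most $\theta d$.}
\end{equation}

The next claim is the reason for including $G$. A \textbf{pair for} a point $x$ is a pair $P$ of points which together with $x$ forms a triple; we write this triple as $P+x$.

\begin{claim}\label{claim:sample}
Fix $t$ and a point $x$. Let $U$ be a set of pairs for $x$ that is determined by $H_t-x$. With probability $1-O(N^{-9})$ the following holds: if $|U|\le\beta N^2$, then the edges $P+x$ of $H_t$ with $P\notin U$ have total weight at least $\theta^2d$.
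\end{claim}

\begin{proof}
If $d\le100\log N$, consider the $k$ edges chosen by $x$ in $G$. Otherwise consider the edges $r_i$ with $i\le t$ that contain $x$. There are at least $d/2\ge k$ of these, except with probability $e^{-d/8}\le N^{-12}$. In both cases, given $H_t-x$ and the number $j\ge k$ of edges considered, these edges are independent uniform triples through $x$. If $|U|\le\beta N^2$, then the probability that at least half of their pairs lie in $U$ is at most $2^j\beta^{j/2}\le(4\beta)^{k/2}\le N^{-9}$. If this does not happen, the weight in question is at least $\theta k/2\ge\alpha\theta d/200$ in the first case and at least $d/4$ in the second.
\end{proof}

For a triple $Z$, which need not be an edge, put $w_t(Z)=\Phi(H_t-Z)$. We say that $H_t$ is \textbf{rich} if $\Phi(H_t)\ge(de^{-2-2\theta})^N$, and that $Z$ is \textbf{$t$-rich} if $w_t(Z)\ge(de^{-2-3\theta})^{N-1}$. Lemma~\ref{lem:flat} controls most edges of $H_t-Z$ when $Z$ is $t$-rich. We now pass from most edges to most triples.

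\begin{lemma}\label{lem:most}
A.a.s., for every $t$ and every $t$-rich triple $Z$, all but at most $\delta N^3$ of the triples $Y$ disjoint from $Z$ satisfy
\[
\Phi(H_t-Z-Y)\ge\theta\,w_t(Z)/d .
\]
\end{lemma}

\begin{proof}
Fix $t$ and $Z$. Let $\mathcal B$ be the event that \eqref{eq:codeg} holds for this $t$, that $Z$ is $t$-rich, and that the conclusion fails. There are at most $N^7$ choices of $(t,Z)$, so it is enough to show that $\Prob(\mathcal B)\le2N^{-8}$.

Let $s=\lceil Ld\rceil$. Choose a uniformly random sequence of $s$ distinct indices in $[t]$, and let $e_1,\dots,e_s$ be the corresponding edges among $r_1,\dots,r_t$. Let $J_0=H_t-Z$, and obtain $J_i$ from $J_{i-1}$ by deleting the edge $e_i$ if it is present. Call a triple $Y$ \textbf{poor} if it is disjoint from $Z$ and $\Phi(J_s-Y)<\Phi(J_s)/(2d)$. Let $\mathcal W$ be the event that more than $\delta N^3$ triples are poor, but fewer than $\delta s/2$ of $e_1,\dots,e_s$ are poor. Without any conditioning, $e_1,\dots,e_s$ are independent uniform triples, and they are independent of $J_s$. Hence
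\[
\Prob(\mathcal W)\le e^{-\delta s/8}\le N^{-8}.
\]
It remains to show that $\Prob(\mathcal W\mid H_t)\ge1/2$ whenever $\mathcal B$ holds. So fix such an $H_t$.

Let $I_i$ be the indicator of the event $\Phi(J_{i-1})\ge e^{-3L}\Phi(J_0)$. Put $\xi_i=1-\Phi(J_i)/\Phi(J_{i-1})$ if $I_i=1$, and $\xi_i=0$ otherwise. Suppose that $I_i=1$. Then $\xi_i$ is the marginal of $e_i$ in $J_{i-1}$, or zero if $e_i$ meets $Z$. Moreover, Lemma~\ref{lem:flat} applies to $J_{i-1}$, with $N-1$ points in each class and $\eta=4\theta$. Given $e_1,\dots,e_{i-1}$, the edge $e_i$ is uniform among at least $t/2$ edges of weight $1$. By \eqref{eq:codeg}, at most $3\theta t$ of these meet $Z$. Therefore
\begin{equation}\label{eq:xi}
\E\big(I_i\,|\xi_i-1/d|\big)\le\frac2t\Big(25(4\theta)^{1/4}N+\frac{3\theta t}d\Big)=O(\theta^{1/4}/d).
\end{equation}
By Markov's inequality, $\sum_{i\le s}I_i|\xi_i-1/d|\le1/4$ with probability $1-o(1)$. In that case every $\xi_i$ is at most $1/2$ and $\sum_i\xi_i\le L+1/2$, so $\prod_i(1-\xi_i)\ge e^{-2L-1}\ge e^{-3L}$. Induction on $i$ then gives
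\begin{equation}\label{eq:survive}
I_1=\dots=I_s=1\qquad\text{and}\qquad\Phi(J_s)\ge e^{-3L}\Phi(J_0).
\end{equation}
When \eqref{eq:survive} holds, every triple $Y$ that violates the inequality of the lemma is poor, because
\[
\Phi(J_s-Y)\le\Phi(J_0-Y)<\theta\Phi(J_0)/d\le\Phi(J_s)/(2d).
\]
So with probability $1-o(1)$ there are more than $\delta N^3$ poor triples.

On the other hand, suppose that $I_s=1$ and that $e_s$ is poor. The perfect matchings of $J_{s-1}$ that use $e_s$ have total weight $\Phi(J_s-e_s)<\Phi(J_{s-1})/(2d)$, and so $\xi_s<1/(2d)$. By \eqref{eq:xi} and \eqref{eq:survive}, it follows that $e_s$ is poor with probability $o(1)$. The same is true of each $e_i$, since $J_s$ does not depend on the order of $e_1,\dots,e_s$. By Markov's inequality, fewer than $\delta s/2$ of them are poor with probability $1-o(1)$. All these estimates are uniform in $t$, $Z$ and $H_t$, so $\Prob(\mathcal W\mid H_t)\ge1/2$ as required.
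\end{proof}

Next we bound every marginal. We do so by showing that a large value of $w_t$ spreads to almost all triples.

\begin{lemma}\label{lem:max}
A.a.s., for every $t$ such that $H_t$ is rich, all marginals of $H_t$ are at most $\theta^{-11}/d$.
\end{lemma}

\begin{proof}
We apply Claim~\ref{claim:sample} to two kinds of sets. First, take a triple $Z$, a point $x\in Z$, and a point $y\ne x$ in the class of $x$. Let $U_{t,Z,y}$ consist of the pairs $P$ for $x$ that meet $Z$ or satisfy
\[
\Phi(H_t-Z-(P+y))<\theta\,w_t(Z)/d .
\]
This set is determined by $H_t-x$, because $x\in Z$. Second, for $a\in A$, let $U_{t,a}$ consist of the $\lfloor\beta N^2\rfloor$ pairs $P$ for $a$ with the smallest values of $w_t(P+a)$, with ties broken by a fixed order. This set is determined by $H_t-a$. There are $O(N^8)$ sets in total, so a.a.s.\ the conclusion of Claim~\ref{claim:sample} holds for all of them. Assume this and the conclusion of Lemma~\ref{lem:most}.

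Let $Z$ be $t$-rich and let $x\in Z$. If $|U_{t,Z,y}|>\beta N^2$, then $y$ lies in at least $\beta N^2/2$ of the exceptional triples of Lemma~\ref{lem:most}. This happens for at most $2\delta N/\beta=\beta N/10$ points $y$. For every other $y\ne x$ in the class of $x$, classifying perfect matchings by their edge through $x$ gives
\begin{equation}\label{eq:switch}
w_t(Z-x+y)=\sum_{\substack{e=P+x\in H_t\\ P\cap Z=\emptyset}}\lambda_e\,\Phi(H_t-Z-(P+y))\ge\theta^2d\cdot\frac{\theta\,w_t(Z)}d=\theta^3w_t(Z).
\end{equation}
The inequality $w_t(Z-x+y)\ge\theta^3w_t(Z)$ is also true for $y=x$.

Now suppose that $H_t$ is rich, and let $Z_0$ maximize $w_t$. Since $\sum_e\lambda_ew_t(e)=N\Phi(H_t)$, we have $w_t(Z_0)\ge\Phi(H_t)/(2d)$. As $\theta^6e^{\theta N}\to\infty$, every triple $Z$ with $w_t(Z)\ge\theta^6w_t(Z_0)$ is $t$-rich. We may therefore use \eqref{eq:switch} to change the three points of $Z_0$ in turn. This shows that at least $(1-\beta/10)^3N^3\ge(1-\beta/2)N^3$ triples $Z$ satisfy $w_t(Z)\ge\theta^9w_t(Z_0)$. Some $a\in A$ lies in at most $\beta N^2/2$ of the other triples, and then the pairs of those triples all belong to $U_{t,a}$. Consequently
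\[
\Phi(H_t)=\sum_{e\ni a}\lambda_ew_t(e)\ge\theta^2d\cdot\theta^9w_t(Z_0).
\]
The marginal of an edge $e$ is $\lambda_ew_t(e)/\Phi(H_t)\le w_t(Z_0)/\Phi(H_t)$, and the lemma follows.
\end{proof}

We can now run the deletion process.

\begin{lemma}\label{lem:count}
A.a.s.\ $H_{t_0}$ is rich.
\end{lemma}

\begin{proof}
A.a.s.\ every triple occurs at least $e^{-\theta}N$ times among $r_1,\dots,r_{t_1}$, and then
\begin{equation}\label{eq:start}
\Phi(H_{t_1})\ge(N!)^2(e^{-\theta}N)^N\ge(N^3e^{-2-\theta})^N .
\end{equation}
Let $\Ff_t$ be generated by $G$, the unordered multiset $\{r_1,\dots,r_t\}$, and the sequence $r_{t+1},\dots,r_{t_1}$. These $\sigma$-fields grow as $t$ decreases. Given $\Ff_t$, the edge $r_t$ is a uniform member of the multiset.

For $t>t_0$, let $\zeta_t$ be the marginal of $r_t$ in $H_t$ if $\Phi(H_t)>0$ and all marginals of $H_t$ are at most $\theta^{-11}N/t$. Otherwise let $\zeta_t=0$. The marginals sum to $N$, so $\E(\zeta_t\mid\Ff_t)\le N/t$ and
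\[
\E\sum_{t>t_0}\zeta_t^2\le\sum_{t>t_0}\frac{\theta^{-11}N^2}{t^2}\le\frac{\theta^{-11}N}k=o(\theta N).
\]
By Markov's inequality, a.a.s.\ $\sum_t\zeta_t^2\le\theta N/2$. The martingale with increments $\zeta_t-\E(\zeta_t\mid\Ff_t)$, for $t=t_1,t_1-1,\dots,t_0+1$, has variance $o(N)$. By Doob's inequality it a.a.s.\ stays below $\theta N/2$. So a.a.s., for every $t$,
\begin{equation}\label{eq:loss}
\sum_{u=t+1}^{t_1}(\zeta_u+\zeta_u^2)\le N\log(t_1/t)+\theta N .
\end{equation}

Assume \eqref{eq:start}, \eqref{eq:loss} and the conclusion of Lemma~\ref{lem:max}. We show by downward induction that every $H_t$ is rich. Suppose that $H_u$ is rich for all $u>t$. For these $u$ we have $\Phi(H_{u-1})=(1-\zeta_u)\Phi(H_u)$ and $\zeta_u\le1/2$. Since $1-x\ge e^{-x-x^2}$ on $[0,1/2]$,
\[
\Phi(H_t)\ge(N^3e^{-2-\theta})^N(t/t_1)^Ne^{-\theta N}=(de^{-2-2\theta})^N.\qedhere
\]
\end{proof}

\bigskip

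To find a cyclic matching we need one fact about permutations.

\begin{lemma}\label{lem:perm}
Let $\sigma,\sigma'\in S_N$ agree in at most $N/2$ places, and let $\pi\in S_N$ be uniformly random. The probability that $\pi\sigma$ and $\pi\sigma'$ are both $N$-cycles is at most $8/N^2$.
\end{lemma}

\begin{proof}
Let $\rho=\sigma^{-1}\sigma'$ have cycle lengths $\ell_1,\ell_2,\dots$. The probability in question is $f(\rho)/N!$, where $f(\rho)$ is the number of ways to write $\rho$ as an ordered product of two $N$-cycles. A formula of Boccara~\cite{Boc} (see also Stanley~\cite{St}) states that
\begin{equation}\label{eq:boccara}
f(\rho)=(N-1)!\int_0^1\prod_i\big((1-u)^{\ell_i}-(-u)^{\ell_i}\big)\,du .
\end{equation}
We recall how it is derived. The only irreducible characters that do not vanish on an $N$-cycle are those of the exterior powers of the standard representation, say $\chi_0,\dots,\chi_{N-1}$, and they take the values $\pm1$ there. So Frobenius' formula gives $f(\rho)=\frac{(N-1)!}N\sum_j\chi_j(\rho)/\binom{N-1}j$. Now \eqref{eq:boccara} follows from
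\[
\sum_j\chi_j(\rho)x^j=\frac{\prod_i(1-(-x)^{\ell_i})}{1+x}\qquad\text{and}\qquad\binom{N-1}j^{-1}=N\int_0^1u^j(1-u)^{N-1-j}\,du .
\]

In \eqref{eq:boccara} a fixed point contributes the factor $1$. A cycle of length $\ell\ge2$ contributes a factor of absolute value at most $((1-u)^2+u^2)^{\ell/2}\le e^{-\ell u(1-u)}$. These cycles have total length at least $N/2$, so the integral is at most $2\int_0^{1/2}e^{-Nu/4}\,du\le8/N$.
\end{proof}

\begin{lemma}\label{lem:ninth}
With probability at least $1/9-o(1)$, $H_{t_0}$ has a cyclic perfect matching.
\end{lemma}

\begin{proof}
Fix an outcome of $H_{t_0}$ that is rich and satisfies \eqref{eq:codeg}. Let $\sigma\in S_N$, and let $I\subseteq A$ have size at least $N/2$. The perfect matchings $M$ for which $\sigma_M$ agrees with $\sigma$ on $I$ have total weight at most
\[
(\theta d)^{|I|}\prod_{a\in A\setminus I}\lambda(a)\le\theta^{N/2}d^N\prod_{a\in A}e^{\lambda(a)/d}\le(e^2\sqrt\theta\,d)^N .
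\]
There are at most $2^N$ sets $I$, and $\Phi(H_{t_0})\ge(de^{-3})^N$. So if $M$ and $M'$ are independent with law $\mu$, then $\sigma_M$ and $\sigma_{M'}$ agree in more than $N/2$ places with probability at most $(2e^5\sqrt\theta)^N\le2^{-N}$.

Let $\pi\in S_N$ be uniformly random, and put $X=\mu(\{M:\pi\sigma_M\text{ is an $N$-cycle}\})$. Then $\E X=1/N$, and Lemma~\ref{lem:perm} gives $\E X^2\le8/N^2+2^{-N}$. Hence $\Prob(X>0)\ge(\E X)^2/\E X^2\ge1/9$. If $X>0$, then relabelling the class $B$ by $\pi$ produces a hypergraph with a cyclic perfect matching. This relabelling preserves the law of $H_{t_0}$, so the result follows from Lemma~\ref{lem:count} and \eqref{eq:codeg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We may assume that $K=\lceil\kappa\log N\rceil$. Fix an integer $j$. Choose the constant $\alpha$ so small that $jk\le K/2$ and $(2ejk/K)^{K/2}\le N^{-2}$. Give every point an infinite list of independent uniform triples through it, and let the first $K$ entries of the lists form $\Hh(N,K)$.

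The first $jk$ entries of the lists give $j$ independent copies of $G$. We generate $jkN$ further independent uniform triples by repeatedly choosing a uniform $a\in A$ and reading the next unread entry of its list. This gives $j$ independent copies of $H_{t_0}$. A given $a$ is chosen more than $K/2$ times with probability at most $N^{-2}$, so a.a.s.\ all the copies lie in $\Hh(N,K)$. By Lemma~\ref{lem:ninth}, the probability that $\Hh(N,K)$ has no cyclic perfect matching is at most $(8/9)^j+o(1)$. Since $j$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of the theorems}

We treat three problems together. Each has a \textbf{condition} and a \textbf{target}.
\begin{itemize}
\item[(T$_j$)] Here $j\ge1$ is fixed. The condition is that the digraph has at most one source, at most $j$ sinks and at least $n-1$ colours. The target is a rainbow arborescence with at most $j$ leaves.
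\item[(D)] The condition is that the digraph has no source, no sink and at least $n$ colours. The target is a rainbow directed Hamilton cycle.
\item[(U)] The condition is that the graph has minimum degree at least two and at least $n$ colours. The target is a rainbow Hamilton cycle.
\end{itemize}
Let $h\in\{n-1,n\}$ be the number of edges of the target.

\begin{proposition}\label{prop:hit}
In each of these problems, if $q\ge h$, then a.a.s.\ the target is present as soon as the condition holds.
\end{proposition}

Problems (D) and (U) give Theorem~\ref{thm:cycle}. To deduce Theorem~\ref{thm:main}, let $\varepsilon>0$. By the Poisson limit for the number of sources, there is a constant $c$ such that $m_{\Zz}\ge n(\log n-c)$ with probability at least $1-\varepsilon$. The expected number of sinks at time $\lfloor n(\log n-c)\rfloor$ is bounded. So there is a constant $j$ such that $\D(n,m_{\Zz})$ has at most $j$ sinks with probability at least $1-2\varepsilon$. In that case, for every $m\ge\max\{m_{\Zz},m_{\Cc}\}$, the condition of (T$_i$) holds at time $m$ with $i=\max\{1,z_m\}\le j$. Applying Proposition~\ref{prop:hit} to (T$_1$),\,\dots,\,(T$_j$) and letting $\varepsilon\to0$ proves Theorem~\ref{thm:main}.

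\bigskip

It remains to prove Proposition~\ref{prop:hit}. A \textbf{vertex pair} is an ordered pair of distinct vertices in (T$_j$) and (D), and an unordered one in (U). We generate the process by giving the vertex pairs independent uniform arrival times in $[0,1]$. Put
\[
p_-=\frac{0.9\log n}n,\qquad p_+=\frac{3\log n}n,\qquad q^*=n+\lceil n^{0.96}\rceil .
\]
It is standard that a.a.s.\ there are at least two sources (in (U), isolated vertices) at time $p_-$. So a.a.s.\ the condition still fails at that time.

We call the palette \textbf{tight} if $q\le q^*$. If it is not tight, we split the colours into $q^*$ groups whose sizes differ by at most one, and treat each group as a single colour. In both cases there are now between $h$ and $q^*$ colours, and each colour $c$ has a probability $\nu_c$ with $1/(2q^*)\le\nu_c\le2/n$. The probability that $c$ is absent at time $p_-$, even if one vertex pair is ignored, is at most
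\begin{equation}\label{eq:absent}
\exp\Big(-\Big(\binom n2-1\Big)p_-\nu_c\Big)\le n^{-1/5}.
\end{equation}
Thus, if the palette is not tight, a.a.s.\ at least $n$ groups are present at time $p_-$, and the grouping does not change the time at which the condition first holds. A subgraph that is rainbow after the grouping was rainbow before it. So we may work with the new colours.

Let $\tau$ be the first time in $[p_-,p_+]$ at which the condition holds, with $\tau=\infty$ if there is none. \textbf{Success} is the event that $\tau<\infty$ and the target is present at time $\tau$. It is enough to prove that success occurs a.a.s.

In the process, each vertex pair receives one edge by time $p_+$ with probability $p_+$, and no edge otherwise. In the \textbf{Poisson model} it receives instead a Poisson number of edges with mean $p_+$. In both models the edges have independent uniform times in $[0,p_+]$ and independent colours with law $\nu$. We define $\tau$ and success in the Poisson model as before, counting degrees with multiplicity.

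\begin{lemma}\label{lem:poisson}
The probability of success in the process is at least its probability in the Poisson model minus $o(1)$.
\end{lemma}

\begin{proof}
Write $p=p_+$. We pass from the process to the Poisson model by changing the rule at one vertex pair at a time. Consider the step for a vertex pair $e$. Let $\Gamma$ be the random configuration on the other vertex pairs, and let $g$ and $g'$ be two edges on $e$ with independent random times and colours. Let $F$ be the indicator of success, and let $F_0,F_1,F_2$ be the expectations of $F(\Gamma)$, $F(\Gamma+g)$, $F(\Gamma+g+g')$. The step increases the probability of success by
\[
e^{-p}\Big(F_0+pF_1+\frac{p^2}2F_2\Big)-(1-p)F_0-pF_1+O(p^3)=\frac{p^2}2(F_2-2F_1+F_0)+O(p^3).
\]
Suppose that in $\Gamma$, at time $p_-$, the colours of $g$ and $g'$ are present and neither end of $e$ is a source or a sink (in (U), both ends have degree at least two). The bound \eqref{eq:absent} is valid for any mixture of the two rules, and a given vertex violates the degree requirement with probability $n^{-0.9+o(1)}$. So our supposition fails with probability $O(n^{-1/5})$.

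When it holds, adding $g$, $g'$ or both does not change $\tau$. A target never uses both $g$ and $g'$, and therefore
\[
F(\Gamma+g+g')=\max\{F(\Gamma+g),F(\Gamma+g')\},\qquad F(\Gamma)\le\min\{F(\Gamma+g),F(\Gamma+g')\}.
\]
It follows that $F_2-2F_1+F_0\le O(n^{-1/5})$. The total increase over all steps is at most $O(n^2(p^2n^{-1/5}+p^3))=o(1)$.
\end{proof}

\bigskip

From now on we work in the Poisson model. In (U) we give each edge a uniformly random orientation. Each vertex $v$ has two points, $v^+$ and $v^-$, and each colour is a point. An edge from $u$ to $v$ of colour $c$ is viewed as the triple $(u^+,v^-,c)$.

For $u\ne v$, the number of edges with this triple that arrive by time $p_-$ is Poisson, with mean at least $p_-\nu_c/2\ge\log n/(5n^2)$. We mark each such edge independently, either with one of its three points, called its \textbf{owner}, or with no owner. We choose the marking probabilities so that the number of edges with a given triple and a given owner has mean exactly $\log n/(15n^2)$. The numbers of edges owned by the points are then independent Poisson variables with means $(1/15+o(1))\log n$. Given these numbers, the triples of the owned edges are independent, and each is uniform among the triples $(u^+,v^-,c)$ with $u\ne v$ that contain its owner.

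Let $K=\lceil\kappa\log n\rceil$. Here $\kappa>0$ is a constant, so small that a Poisson variable with mean $(1/15+o(1))\log n$ is less than $3K$ with probability $o(n^{-0.06})$. An \textbf{element} is a vertex or a colour. We single out two kinds of elements.
\begin{itemize}
\item An element is \textbf{small} if one of its points owns fewer than $3K$ edges.
\item A vertex is \textbf{tiny} if its in-degree or its out-degree (in (U), its degree) is less than $300$ at time $p_-$. A colour is \textbf{tiny} if the palette is tight and the colour occurs on fewer than $300$ edges at time $p_-$.
\end{itemize}
Every tiny element is small. A given element is small with probability at most $n^{-0.06}$. It is tiny with probability at most $n^{-0.9+o(1)}$, except that for a colour in (U) the bound is $n^{-0.45+o(1)}$.

We say that an edge \textbf{contains} three elements, namely its two ends and its colour. Distances between elements are measured in the resulting $3$-uniform hypergraph, using all edges up to time $p_+$.

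\begin{claim}\label{claim:sparse}
A.a.s.\ $\tau<\infty$ and the following hold.
\begin{enumerate}
\item There are at most $n^{0.95}$ small elements, and at most $20$ of them are within distance two of any one element.
\item Any two elements lie in at most two common edges. An edge that contains a tiny element shares at most one element with any other edge.
\item No two tiny elements are within distance two of each other, except that in (U) a tiny colour may be within distance two of one other tiny colour.
\item In (T$_j$) and (D), no vertex is both a source and a sink at time $p_-$.
\end{enumerate}
\end{claim}

\begin{proof}
At time $p_+$ a given vertex is a source or a sink (in (U), has degree less than two) with probability $n^{-3+o(1)}$. If the palette is tight, a given colour is absent at that time with probability at most $n^{-1.5+o(1)}$; otherwise we use \eqref{eq:absent}. So a.a.s.\ $\tau<\infty$. Part (iv) and the first half of (i) follow from Markov's inequality.

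Any other failure is witnessed by a connected configuration with a bounded number of edges, in which certain distinct elements are required to be small or tiny. Suppose that it has $i$ edges and $r$ elements, so that $r\le2i+1$. The expected number of copies of the configuration is at most $n^{r-2i+o(1)}$. By the Mecke formula for Poisson processes, the requirements multiply this by the probability that they hold after the edges of a fixed copy are added to the model. Being small or tiny is preserved when edges are deleted. So we may ignore the added edges, and also all edges that contain two of the specified elements. The latter change the relevant Poisson means by $o(1)$, and without them the requirements are independent. Hence we may multiply the probability bounds given above.

For the second half of (i) the expected number of witnesses is at most $n^{1-21\cdot0.06+o(1)}$. For the first half of (ii) we have $i=3$ and $r\le5$, which gives $n^{-1+o(1)}$. For the second half of (ii) we have $i=2$, $r\le4$ and one tiny element, which gives $n^{-0.45+o(1)}$. Each way of violating (iii) gives at most $n^{1-1.35+o(1)}$. All of these tend to zero.
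\end{proof}

We now reveal the number of edges owned by each point, which identifies the small elements. Then we reveal every edge that contains a small element, with its time, orientation and owner. This determines the tiny elements. It also determines $\tau$, since every point of an element that is not small has at least $3K$ edges by time $p_-$. Given the revealed data, the triples of the unrevealed owned edges are independent. Each is uniform among the triples $(u^+,v^-,c)$ with $u\ne v$ that contain its owner and involve no small element.

In the next three steps we choose some of the revealed edges that are present at time $\tau$. All choices follow a fixed rule and depend only on the revealed data. We check that they can be made whenever the conclusions of Claim~\ref{claim:sparse} hold. At any stage, an element is \textbf{free} if it is not small and lies in no edge chosen so far.

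\medskip

\noindent\emph{Step 1: tiny elements.} For each tiny vertex choose an in-edge, if it has one, and an out-edge, if it has one. In (U) choose two incident edges instead. For each tiny colour that is present at time $\tau$, choose an edge of that colour. By (ii), two edges chosen for the same vertex share only that vertex. By (ii) and (iii), edges chosen for different elements share no element, except that in (U) the edge of a tiny colour may share one vertex with the edge of one other tiny colour. So the chosen edges are rainbow and form vertex-disjoint paths, which are directed in (T$_j$) and (D).

In (T$_j$), every source or sink at time $\tau$ is tiny. By (iv), no vertex is both, and an in-edge has been chosen for each sink. If there are several sinks, we keep one of them, and we call the others and their chosen in-edges \textbf{pendant}. In all other situations nothing is pendant. Let $V'$ be the set of vertices that are not pendant, and let $Q$ be the set of chosen edges that are not pendant. We regard $Q$ as a system of disjoint paths that covers $V'$, where single vertices count as paths.

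\medskip

\noindent\emph{Step 2: the other small elements.} Take in turn each vertex $y$ that is small but not tiny. Choose at most two edges at $y$ and add them to $Q$, so that $y$ has one in-edge and one out-edge in $Q$ (in (U), two edges). After that, if the palette is tight, take in turn each colour $y$ that is small, not tiny and not yet used. Choose an edge of that colour and add it to $Q$. Whenever we choose an edge for $y$, we require its other two elements to be free.

This is possible. An element adjacent to $y$ that is not free is either small, or lies in an edge chosen for a small element within distance two of $y$. At most two edges are chosen for each small element, so by (i) there are at most $20\cdot5$ such elements. By (ii) they rule out at most $200$ edges at $y$. As $y$ is not tiny, it has at least $300$ edges of the required kind.

Each new edge has a new colour, and it extends a path of $Q$ by a free vertex. So the chosen edges remain rainbow, $Q$ remains a system of disjoint paths, and two paths that contain edges from Step~1 are never joined.

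\medskip

\noindent\emph{Step 3: the root.} This step is needed only in (T$_j$). Let $r$ be the source, or a free vertex if there is no source. Let $z$ be the sink that we kept, or another free vertex if there is no sink. Then $r$ is the first vertex of a path of $Q$, and $z$ is the last vertex of a different path. We join these paths by adding to $Q$ an auxiliary edge from $z$ to $r$. It has no colour and does not count as a chosen edge.

\medskip

Now every small vertex of $V'$ is an interior vertex of a path of $Q$. Let $g\le2n^{0.95}$ be the number of chosen edges, including the pendant ones. The number of paths in $Q$ is
\[
N=h-g .
\]
This is immediate in (D) and (U). In (T$_j$), with $i$ pendant vertices, the number of paths is $(n-i)-(g-i+1)=h-g$.

There are at least $N$ free colours. Indeed, if the palette is tight, then at least $h$ colours are present at time $\tau$, and each of them is either free or one of the $g$ chosen colours. If it is not tight, then at least $q^*-n^{0.95}-g\ge N$ colours are free. Let $C$ be a set of $N$ free colours. In (U), direct each path of $Q$ arbitrarily. Number the paths from $1$ to $N$, and put
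\[
A=\{v^+:v\text{ is the last vertex of a path}\},\qquad B=\{v^-:v\text{ is the first vertex of a path}\}.
\]
The numbering identifies both $A$ and $B$ with $[N]$. No point of $A\cup B\cup C$ belongs to a small element. By (i) and (ii), each such point lies in at most $40$ revealed edges, so it owns at least $2K$ unrevealed edges.

\bigskip

The construction, and the properties of it just listed, depend only on the revealed data. We have shown that a.a.s.\ these data allow the construction to be carried out with these properties. Condition on any such data.

An unrevealed edge owned by a point of $A\cup B\cup C$ lies in $A\times B\times C$ with probability at least $(N^2-N)/(nq^*)=1-O(n^{-0.04})$. So a given point owns fewer than $K$ such edges with probability at most $2^{2K}(O(n^{-0.04}))^K=n^{-\omega(1)}$. Condition on which of the unrevealed owned edges lie in $A\times B\times C$. A.a.s.\ each point of $A\cup B\cup C$ owns at least $K$ of them, and we keep the first $K$.

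The kept edges are independent. Each is uniform among the triples of $A\times B\times C$ through its owner, excluding those of the form $(v^+,v^-,c)$. We may therefore generate the kept edges from $\Hh(N,K)$, by resampling each excluded triple until it is allowed. An excluded triple in a perfect matching $M$ would give a fixed point of $\sigma_M$, so a cyclic perfect matching contains none. Since $N=n-o(n)$ and $K\ge\kappa\log N$, Proposition~\ref{prop:core} shows that a.a.s.\ the kept edges contain a cyclic perfect matching $M$.

The edges of $M$ have arrived by time $p_-\le\tau$. Their colours are distinct and do not occur on chosen edges. They join the paths of $Q$ into a single cycle through all of $V'$. In (D) and (U) this cycle is the target. In (T$_j$) we delete the auxiliary edge, which leaves a directed path from $r$ to $z$ through all of $V'$. Then we add the pendant edges, whose tails are not sinks and so lie in $V'$. The result is a rainbow arborescence with at most $j$ leaves.

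Thus success occurs a.a.s.\ in the Poisson model, and by Lemma~\ref{lem:poisson} also in the process. This proves Proposition~\ref{prop:hit}, and with it Theorems~\ref{thm:main} and~\ref{thm:cycle}. \qed

\section{Conclusion and open questions}

Theorems~\ref{thm:main} and~\ref{thm:cycle} give the exact hitting times for every number of colours for which these rainbow structures can exist. Two matters raised in~\cite{BBCFP} are not settled here: prescribed spanning trees other than the path, and the number of edge-disjoint rainbow spanning trees or arborescences. If $\D(n,m)$ has $k$ edge-disjoint rainbow arborescences, then
\[
\sum_v\min\{k,\deg^-(v)\}\ge k(n-1)\qquad\text{and}\qquad\sum_c\min\{k,e(c)\}\ge k(n-1),
\]
where $e(c)$ is the number of edges of colour $c$. Are these conditions a.a.s.\ sufficient for all $k$ and $m$? Our proof suggests two further questions. Does Proposition~\ref{prop:core} remain true when $K$ is a large constant? Can a rainbow Hamilton cycle be found in polynomial time at the hitting time?

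\end{document}
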